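\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorems}{Main Theorems}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\restrict}{\mathbin{\upharpoonright}}

\title[Incomparable models from one countable model]{Incomparable $\omega_1$-like models of set theory from copies of one countable model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Fuchs, Gitman and Hamkins on the failure of embeddability among $\omega_1$-like models of set theory. The incomparable models are built by stacking copies of one countable recursively saturated model. A back-and-forth argument then replaces class forcing and generic ultrapowers, and the models automatically have the same ordinals. The proof also uses weaker hypotheses: no $\omega$-model is needed, $\diamondsuit$ disappears from the theorem on models of arithmetic, and an inaccessible cardinal replaces the Mahlo cardinal.
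\end{abstract}

\maketitle

\section{Introduction}

How much work does it take to show that the embedding theorems for countable models of set theory fail at $\omega_1$? Here an \emph{embedding} is a map $j:M\to N$ such that $x\in^M y$ holds exactly when $j(x)\in^N j(y)$; no further elementarity is required. Hamkins~\cite{Ham} proved that embeddability linearly preorders the countable models of set theory, that it depends only on their ordinals, and that each such model embeds both into its own $L$ and into the hereditarily finite sets $\HF^N$ of any nonstandard $N\models\PA$. Fuchs, Gitman and Hamkins~\cite{FGH} showed that all four assertions can fail for $\omega_1$-like models. We shall reprove their result in the following form.

\begin{maintheorems}\
\begin{enumerate}
\item Assume $\diamondsuit$ and the consistency of $\ZFC$. There are $2^{\omega_1}$ many $\omega_1$-like models of $\ZFC$, none of which embeds into another.
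\item These models can be taken to have exactly the same ordinals, forming an $\omega_1$-like linear order into which every $\omega_1$-like linear order embeds.
\item Assume the consistency of $\ZFC$. There are $\omega_1$-like models $M\models\ZFC$ and $N\models\PA$ with no embedding of $M$ into $\langle\HF,{\in}\rangle^N$.
\item Assume there is an inaccessible cardinal. Some forcing extension of $L$ has a transitive $\omega_1$-like $M\models\ZFC$ with no embedding of $M$ into $L^M$.
\end{enumerate}
\end{maintheorems}

The four statements are proved as theorems~\ref{thm:family}, \ref{thm:ordinals}, \ref{thm:PA} and~\ref{thm:L}. They imply the main theorems of~\cite{FGH}, which assume in addition an $\omega$-model of $\ZFC$ for the equality of ordinals in (2), $\diamondsuit$ in (3), and a Mahlo cardinal in (4).

The construction in~\cite{FGH} extends an arbitrary countable model by adding a Cohen class and taking a generic definable ultrapower. To make the ordinals agree, it shows that the extensions are topless and applies Friedman's theorem on order types. The main theorems, however, leave us free to choose the models. We use the same extension $V_\kappa^W\prec W$ at every step and vary only the isomorphism by which it is attached to the model below. This gives enough freedom for (1) and makes (2) almost immediate. For (3), pressing down replaces a second $\diamondsuit$ construction. For (4), one Cohen real replaces an Easton product.

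Several of the ideas are borrowed. The $\diamondsuit$ diagonalization against traces, the use of $\Q\cdot\omega_1$ and the use of the L\'evy collapse come from~\cite{FGH}. That a countable recursively saturated model of $\ZFC$ is isomorphic to an elementary rank initial segment of itself is due to Barwise and Schlipf~\cite{BS,Sch}; see~\cite[Theorem 1.1]{En}. Stacking copies of one pair is the method of Vaught's two-cardinal theorem~\cite{CK}, and Kossak~\cite{Kos} combined recursive saturation with $\diamondsuit$ for $\omega_1$-like models of arithmetic. Lemma~\ref{lem:step} adapts the argument of Kueker, Reyes and Schlipf~\cite{Kue,Rey,Sch} that an undefinable set has many automorphic images. Pressing down along conservative extensions is familiar from rather classless models of arithmetic~\cite{KS}. Finally, we recall the pigeonhole step in theorem~\ref{thm:L} from discussions by Hamkins and others of whether $V$ can embed into $L$ when $V\neq L$; compare the closing questions of~\cite{Ham}. All of these arguments are given in full below.

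\section{Towers of models and other background}\label{sec:towers}

A linear order, or a model of $\PA$, is \emph{$\omega_1$-like} if it is uncountable and its proper initial segments are countable. A model of $\ZFC$ is \emph{$\omega_1$-like} if it is uncountable and each of its $V_\alpha$ has countably many members. The \emph{trace} of $b\in M$ on $A\subseteq M$ is $\{a\in A\mid a\in^M b\}$. A structure is \emph{recursively saturated} if it realizes every finitely satisfiable computable set of formulas with finitely many variables and parameters. Every consistent theory in a finite language has a countable recursively saturated model~\cite{BS}.

Assume in this section that $\ZFC$ is consistent. Add to $\ZFC$ two constants $\kappa,c$, the axiom ``$c$ is a cofinal subset of the ordinal $\kappa$, of order type $\omega$,'' and the scheme
\[
\forall\bar x\in V_\kappa\ \bigl(\varphi(\bar x)\leftrightarrow\varphi^{V_\kappa}(\bar x)\bigr)
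\]
for $\in$-formulas $\varphi$. Any finitely many formulas reflect on a closed unbounded class of ordinals, and such a class has a member of cofinality $\omega$. So this theory is consistent. Fix a countable recursively saturated model $\langle W,\in^W,\kappa,c\rangle$ of it, and let
\[
K=\{a\mid W\models a\in V_\kappa\},\qquad C=\{a\mid W\models a\in c\}.
\]
From now on $W$ and $K$ are regarded as $\in$-structures. Thus $K\prec W$ and $C\subseteq K$. The set $C$ is not definable in $K$ from parameters, for otherwise $K$ would have a definable unbounded class of ordinals whose proper initial segments it thinks are all finite, contrary to replacement.

Write $\bar a\equiv\bar b$ when two finite tuples satisfy the same $\in$-formulas in their respective structures. Recursive saturation gives the following two facts.

\begin{enumerate}
\item[(A)] \emph{If $\bar a\equiv\bar b$ in $W$ and $a\in W$, then $\bar aa\equiv\bar bb$ for some $b\in W$. If $\bar b$ lies in $K$, then $b$ can be found in $K$.}

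\noindent Indeed, the formulas $\varphi(\bar a,a)\leftrightarrow\varphi(\bar b,x)$ are finitely satisfiable, because $\bar a\equiv\bar b$. If $\bar b$ lies in $K$, they remain so together with $x\in V_\kappa$, because $K\prec W$.

\item[(B)] \emph{For every $\bar b$ in $K$ there are $b\in C$ and $b'\in K\setminus C$ with $\bar bb\equiv\bar bb'$.}

\noindent Indeed, the formulas $\varphi(\bar b,x)\leftrightarrow\varphi(\bar b,y)$ are finitely satisfiable together with $x\in c$ and $y\in V_\kappa\setminus c$. Otherwise a Boolean combination of finitely many $\varphi(\bar b,x)$ would define $C$ in $K$.
\end{enumerate}

Call a countable structure a \emph{local copy} of $W$ if each of its finite subsets lies in an elementary submodel isomorphic to $W$. Every copy of $W$ is a local copy, and so is the union of any countable elementary chain of local copies.

\begin{lemma}\label{lem:step}
Let $M$ be a local copy of $W$ and let $\X$ be a countable family of subsets of $M$. There is an isomorphism $f:M\to K$ with $f^{-1}[C]\notin\X$.
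\end{lemma}

\begin{proof}
We build $f$ from finite maps $\bar a\mapsto\bar b$ with $\bar a\equiv\bar b$. The empty map is one, since $M$ and $K$ have the theory of $W$. Any such map can be extended to another in each of three ways.

To put $a\in M$ into the domain, take an elementary copy of $W$ in $M$ containing $\bar a,a$, identify it with $W$, and use (A) to find $b\in K$ with $\bar aa\equiv\bar bb$.

To put $b\in K$ into the range, take such a copy containing $\bar a$ and use (A), with the tuples interchanged, to find $a$ in that copy with $\bar aa\equiv\bar bb$.

To avoid $X\in\X$, take $b,b'$ as in (B). By the previous case there is $a\in M$ with $\bar aa\equiv\bar bb\equiv\bar bb'$. Send $a$ to $b'$ if $a\in X$, and to $b$ if $a\notin X$. Then $f^{-1}[C]$ will differ from $X$ at $a$.

There are countably many tasks, and carrying them out in turn yields $f$.
\end{proof}

A \emph{step} over $M$ is an extension $M^+$ together with an isomorphism $M^+\cong W$ carrying $M$ onto $K$. The lemma says that every local copy $M$ has a step in which the copy of $c$ has trace on $M$ outside $\X$.

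A \emph{tower} is a continuous chain $\langle M_\alpha\mid\alpha<\omega_1\rangle$ in which $M_0\cong W$ and each $M_{\alpha+1}$ is a step over $M_\alpha$. Such a chain is elementary and consists of local copies, so towers exist by lemma~\ref{lem:step}. We write $\kappa_\alpha$ and $c_\alpha$ for the copies of $\kappa$ and $c$ in $M_{\alpha+1}$.

\begin{lemma}\label{lem:tower}
The union $M$ of a tower is an $\omega_1$-like model of $\ZFC$, in which the members of $V_{\kappa_\alpha}$ are exactly the elements of $M_\alpha$. Each $b\in M$ has the same trace on $M_\alpha$ as some element of $M_{\alpha+1}$.
\end{lemma}

\begin{proof}
A step adds no members to old sets, since $K$ is transitive in $W$. Hence each $M_{\alpha+1}$ is transitive, as well as elementary, in $M$. It follows that $M\models\ZFC$ and that $V_{\kappa_\alpha}$ has the same members in $M$ as in $M_{\alpha+1}$, namely the elements of $M_\alpha$. The $M_\alpha$ are countable and strictly increasing, so $M$ is $\omega_1$-like. Finally, $b\cap V_{\kappa_\alpha}$ is a member of $P(V_{\kappa_\alpha})\in M_{\alpha+1}$, and so it lies in $M_{\alpha+1}$.
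\end{proof}

\section{Incomparable $\omega_1$-like models}

We begin with statement (1). At each stage $\diamondsuit$ predicts an embedding, and we attach the next copy of $W$ so that $c$ has no possible image.

\begin{theorem}\label{thm:family}
Assume $\diamondsuit$ and the consistency of $\ZFC$. There are $\omega_1$-like models $M_S\models\ZFC$, for $S\in{}^{\omega_1}2$, each the union of a tower, such that $M_S$ does not embed into $M_T$ when $S\neq T$.
\end{theorem}

\begin{proof}
By the usual coding, $\diamondsuit$ provides $s_\delta,t_\delta\in{}^\delta2$ and $j_\delta:\delta\to\delta$, for $\delta<\omega_1$, such that for all $S,T\in{}^{\omega_1}2$ and $j:\omega_1\to\omega_1$ there are stationarily many $\delta$ with
\[
(S\restrict\delta,\ T\restrict\delta,\ j\restrict\delta)=(s_\delta,t_\delta,j_\delta).\tag{$*$}
\]

By recursion on $\delta<\omega_1$ we define, for $s\in{}^\delta2$, a local copy $M_s$ of $W$ with underlying set $\omega\cdot(1+\delta)$. Start with a copy of $W$ and take unions at limits. Given the models of level $\delta$, choose a step $M_s^+$ over each $M_s$ and put $M_{s^\frown0}=M_{s^\frown1}=M_s^+$. These choices are arbitrary, with one exception. If $\delta=\omega\cdot(1+\delta)$ and $s_\delta\neq t_\delta$, we choose $M_{s_\delta}^+$ last, using lemma~\ref{lem:step} to make the trace of its copy of $c$ on $M_{s_\delta}$ differ from each of the countably many sets
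\[
X_b=\{a<\delta\mid M_{t_\delta}^+\models j_\delta(a)\in b\},\qquad b\in M_{t_\delta}^+.
\]
Each $S\in{}^{\omega_1}2$ determines a tower $\langle M_{S\restrict\delta}\mid\delta<\omega_1\rangle$. Let $M_S$ be its union.

Suppose that $S\neq T$ and $j:M_S\to M_T$ is an embedding. Choose $\delta$ satisfying $(*)$ in the club where $\delta=\omega\cdot(1+\delta)$ and $S\restrict\delta\neq T\restrict\delta$. Let $c_\delta$ be the copy of $c$ in $M_{s_\delta}^+$. By lemma~\ref{lem:tower}, some $b\in M_{t_\delta}^+$ has the same trace on $M_{t_\delta}$ as $j(c_\delta)$. For $a<\delta$ we have $j(a)=j_\delta(a)\in M_{t_\delta}$, and therefore
\[
M_S\models a\in c_\delta\iff M_T\models j(a)\in j(c_\delta)\iff a\in X_b.
\]
This contradicts the choice of $M_{s_\delta}^+$.
\end{proof}

Statement (2) needs no change in the construction, since all steps are isomorphic.

\begin{theorem}\label{thm:ordinals}
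The unions of any two towers have order-isomorphic ordinals, and every $\omega_1$-like linear order embeds into this order. In particular, the models of theorem~\ref{thm:family} have isomorphic copies with exactly the same ordinals.
\end{theorem}

\begin{proof}
Let $I=\Ord^W\setminus\Ord^K$. Each step places one copy of $I$ above the existing ordinals, so the ordinals of the union have type $\Ord^W+I\cdot\omega_1$, whatever the tower. By recursive saturation $\omega^W$ is nonstandard, and so it contains a copy of $\Q$. Hence so does $I$, which includes the ordinals $\kappa+n$ for $n\in\omega^W$. An $\omega_1$-like order is the sum of an $\omega_1$-sequence of countable orders. It therefore embeds into $\Q\cdot\omega_1$, and thus into $I\cdot\omega_1$.
\end{proof}

For statement (3) we use the MacDowell--Specker theorem in the form due to Phillips and Gaifman~\cite{Phi,Gai}; see also~\cite{KS}. It says that every $N\models\PA$ has a proper elementary end-extension $N'$ that is \emph{conservative}: whenever $Y$ is definable in $N'$, the set $Y\cap N$ is definable in $N$, with parameters allowed in both cases. If $N$ is countable, we may take $N'$ countable by passing to an elementary submodel. As usual, $\HF^N$ is the set $N$ with $x\in y$ meaning that the $x$th binary digit of $y$ is $1$.

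\begin{theorem}\label{thm:PA}
Assume the consistency of $\ZFC$. There is an $\omega_1$-like $N\models\PA$ such that no union of a tower embeds into $\HF^N$.
\end{theorem}

\begin{proof}
Let $N$ be the union of a continuous chain $\langle N_\alpha\mid\alpha<\omega_1\rangle$ of countable models of $\PA$, with each $N_{\alpha+1}$ a proper conservative elementary end-extension of $N_\alpha$. Then $N$ is $\omega_1$-like. Suppose that $j:M\to\HF^N$ is an embedding, where $M$ is the union of a tower $\langle M_\alpha\mid\alpha<\omega_1\rangle$.

For a club of limit ordinals $\delta$ we have $j[M_\delta]\subseteq N_\delta$. Given such a $\delta$, take $n\in N_{\delta+1}\setminus N_\delta$. The remainder of $j(c_\delta)$ modulo $2^n$ lies in $N_{\delta+1}$ and has the same trace on $N_\delta$ as $j(c_\delta)$. By conservativity, this trace is defined in $N_\delta$ by some formula $\varphi_\delta$ with a parameter $p_\delta\in N_\delta$. Since $N_\delta\prec N$,
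\[
M\models a\in c_\delta\iff N\models\varphi_\delta(j(a),p_\delta)\qquad\text{for all }a\in M_\delta.
\]
Each $p_\delta$ lies in some countable $N_\alpha$ with $\alpha<\delta$. By Fodor's lemma, there are $\delta<\varepsilon$ in the club with the same formula and the same parameter. Then $M\models c_\delta=c_\varepsilon\cap\kappa_\delta$. But in $M$ both $c_\delta$ and $c_\varepsilon$ have order type $\omega$, and $\kappa_\delta<\kappa_\varepsilon=\sup c_\varepsilon$. So the left side is infinite and the right side is finite, a contradiction.
\end{proof}

Statement (4) also turns on a cofinal $\omega$-sequence, along which we now copy a Cohen real. Recall that for inaccessible $\lambda$, the L\'evy collapse $\mathrm{Coll}(\omega,{<}\lambda)$ makes $\lambda$ into $\omega_1$. It is $\lambda$-c.c., and so it preserves stationary subsets of $\lambda$.

\begin{theorem}\label{thm:L}
Let $\lambda$ be inaccessible, let $H\subseteq\mathrm{Coll}(\omega,{<}\lambda)$ be generic over $L$, and let $r\subseteq\omega$ be Cohen generic over $L[H]$. In $L[H][r]$, the set $M=L_\lambda[r]$ is a transitive $\omega_1$-like model of $\ZFC$ that does not embed into $L^M$.
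\end{theorem}

\begin{proof}
The cardinal $\lambda$ is inaccessible in $L$ and in the Cohen extension $L[r]$. So $M=V_\lambda^{L[r]}$ satisfies $\ZFC$, and $L^M=L_\lambda$. Since $\lambda=\omega_1$ in $L[H][r]$, the model $M$ is $\omega_1$-like there.

Suppose that $j:M\to L_\lambda$ is an embedding in $L[H][r]$, and fix a Cohen name for it in $L[H]$. Each value $j(\alpha)$, for $\alpha<\lambda$, is decided by one of the countably many conditions in the generic filter. Thus a single such condition decides $j(\alpha)$ for unboundedly many $\alpha$. Let $A$ be the set of all $\alpha<\lambda$ for which it does so. Both $A$ and $j\restrict A$ belong to $L[H]$. Consequently, for every $x\in M$,
\[
x\cap A=\{\alpha\in A\mid j(\alpha)\in j(x)\}\in L[H].
\]

The ordinals below $\lambda$ having cofinality $\omega$ in $L$ remain stationary in $L[H]$, so one of them is a limit point of $A$. Choose an increasing sequence $\langle\gamma_n\mid n<\omega\rangle\in L_\lambda$ cofinal in it, and put
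\[
x=\bigcup_{n\in r}[\gamma_n,\gamma_{n+1})\in M,\qquad
E=\{n\mid A\text{ meets }[\gamma_n,\gamma_{n+1})\}.
\]
The set $E$ is infinite and belongs to $L[H]$. So does $r\cap E$, which consists of the $n$ for which $x\cap A$ meets $[\gamma_n,\gamma_{n+1})$. This contradicts genericity: for each $Y\subseteq\omega$ in $L[H]$, the Cohen conditions that disagree with $Y$ somewhere on $E$ are dense.
\end{proof}

\section{Questions}

Theorem~\ref{thm:L} answers the second question in the final section of~\cite{FGH}, which asks whether an inaccessible cardinal suffices. This hypothesis is optimal, since, as observed there, a transitive $\omega_1$-like model of $\ZFC$ makes $\omega_1$ inaccessible in $L$.

Their third question asks for a possibly nonstandard example from the consistency of $\ZFC$ alone, and the same proof supplies one. Let $M$ be the union of a tower, and let $r$ be generic over $V$ for the countable partial order $({}^{<\omega}2)^M$. In $V[r]$ the model $M[r]\models\ZFC$ has the same ordinals as $M$, so it is $\omega_1$-like, and its constructible universe is $L^M\in V$. An embedding of $M[r]$ into $L^M$ would, as before, give an uncountable $A\subseteq\Ord^M$ in $V$ on which every element of $M[r]$ has its trace in $V$. The set $A$ is cofinal below some $\kappa_\delta$. Let $\langle\gamma_n\mid n\in\omega^M\rangle\in M$ enumerate $c_\delta$, and define $x$ and $E$ as above. Then $E\in V$ is cofinal in $\omega^M$ and $r\cap E\in V$, contrary to genericity.

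Their first question, whether $\diamondsuit$ can be eliminated, is settled by theorem~\ref{thm:PA} only for statement (3). For statement (1) we leave it open, even in the following special case.

\begin{question}
Assuming only the consistency of $\ZFC$, must there be two towers whose unions are incomparable under embeddability?
\end{question}

\end{document}
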